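\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\CC{\mathbb{C}}\def\ZZ{\mathbb{Z}}\def\PP{\mathbb{P}}\def\AA{\mathbb{A}}
\def\OO{\mathcal{O}}\def\II{\mathcal{I}}\def\QI{\mathbb{I}}
\def\MM{\overline{\mathcal{M}}}\def\fM{\mathfrak{M}}\def\YY{\mathcal{Y}}\def\WW{\mathcal{W}}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\s{\sigma}\def\w{\omega}\def\p{\partial}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\id}{id}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sym}{Sym}\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\lie}{Lie}

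\begin{document}
\title[Quantum $K$-theory of $G/P$ in every genus]{Positivity and finiteness in the quantum $K$-theory of $G/P$ in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $K$-theoretic Gromov--Witten operations of $G/P$ attached to a fixed curve of any genus have alternating signs and are polynomial in the Novikov variables, with an explicit degree bound. In genus zero we obtain equivariant positivity for the basis dual to the Schubert basis under the quantum metric, which is the quantum form of the Graham--Kumar conjecture.
\end{abstract}
\maketitle

\section{Introduction}\label{1}
Fix a flag variety $X=G/P$, where $G$ is a simply connected simple group over $\CC$. Two basic facts are known about the product of two Schubert classes in the quantum $K$-ring of $X$. The first is that it is a polynomial in the Novikov variables. This is due to Kato \cite{Kato1,Kato2} and Anderson--Chen--Tseng \cite{ACT}, and Chow--Leung \cite{CL} derived it again by studying sections of $X$-fibrations over $\PP^1$. The second is that its coefficients alternate in sign. This was recently proved by Buch--Chaput--Mihalcea--Perrin \cite{BCMP}, and for $G/B$ also in \cite{GB}. In this paper we study sections of $X$-fibrations over an arbitrary curve and prove both facts in every genus.

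Let $C$ be a smooth connected projective curve of genus $g$ with distinct points $p_1,\ldots,p_n$. Denote by $\langle\g_1,\ldots,\g_n\rangle_C$ the generating series of the $K$-theoretic Gromov--Witten invariants of $X$ with fixed domain $(C,p_1,\ldots,p_n)$; see \eqref{def}. Let $\OO^v$ and $\OO_v$ be the classes of the opposite Schubert varieties of codimension $\ell(v)$ and of dimension $\ell(v)$ respectively. Let $\{\QI_v\}$ and $\{\QI^v\}$ be the bases dual to $\{\OO^v\}$ and $\{\OO_v\}$ under the quantum metric. We call their members \emph{quantum ideal sheaves}. Non-equivariantly, the two dual bases differ only in their indexing.

\begin{theorem}\label{main}
Let $n\geqslant m\geqslant1$ and $v_1,\ldots,v_n\in W^P$. Put
\[ r(\b):=\langle c_1(X),\b\rangle+(1-g)\dim X-\sum_{j=1}^n\ell(v_j)\]
and write
\[\langle\QI^{v_1},\ldots,\QI^{v_m},\OO^{v_{m+1}},\ldots,\OO^{v_n}\rangle_C=\sum_{\b}(-1)^{r(\b)}h_{\b}\,q^{\b}.\]
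\begin{enumerate}
\item We have $h_{\b}\geqslant0$. More precisely, $h_{\b}=\dim H^0(Y,\w_Y(\p Y))$, where $Y$ is a smooth proper stack of dimension $r(\b)$ parametrizing sections of a general $X$-fibration over $C$ with Schubert conditions, and $\p Y$ is a normal crossing divisor.
\item We have $h_{\b}=0$ unless $\b\leqslant(2g-2+n+m)\rho^{\vee}$.
\end{enumerate}
\end{theorem}

Here $\rho^{\vee}$ is half the sum of the positive coroots. The curve $C$ defines an operation with $n-1$ inputs, whose output pairs with $\g_1$ under the quantum metric to give $\langle\g_1,\ldots,\g_n\rangle_C$. The case $m=1$ says that the structure constants of this operation in the Schubert basis alternate in sign and vanish in all but finitely many degrees.

In genus zero the result holds equivariantly for a maximal torus $T$. Let $\a_i$ be the simple roots and put $R^+(T):=\ZZ_{\geqslant0}[e^{-\a_i}-1]_i$.

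\begin{theorem}\label{equiv}
Let $C=\PP^1$. Take $\g_1\in\{\OO_w,\QI_w\}$ and $\g_j\in\{\OO^{v_j},\QI^{v_j}\}$ for $2\leqslant j\leqslant n$, and suppose that exactly $m\geqslant1$ of these classes are quantum ideal sheaves. Let $N_{\b}\in R(T)$ be the coefficient of $q^{\b}$ in the $T$-equivariant series $\langle\g_1,\ldots,\g_n\rangle_{\PP^1}$. Then
\[(-1)^{\ell(w)+\langle c_1(X),\b\rangle-\sum_{j\geqslant2}\ell(v_j)}N_{\b}\in R^+(T),\]
and $N_{\b}=0$ unless $\b\leqslant(n+m-2)\rho^{\vee}$.
\end{theorem}

\begin{corollary}\label{cor}
In $QK_T(G/P)$, write
\[\QI^v=\sum_{w,\b}a_v^{w,\b}q^{\b}\OO^w\qquad\text{and}\qquad\QI^u\star\QI^v=\sum_{w,\b}b_{u,v}^{w,\b}q^{\b}\QI^w.\]
The first sum involves only $\b\leqslant2\rho^{\vee}$ and the second only $\b\leqslant3\rho^{\vee}$. Moreover,
\[(-1)^{\ell(w)+\langle c_1(X),\b\rangle-\ell(v)}a_v^{w,\b}\quad\text{and}\quad(-1)^{\ell(w)+\langle c_1(X),\b\rangle-\ell(u)-\ell(v)}b_{u,v}^{w,\b}\]
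belong to $R^+(T)$. In particular, the inverse of the quantum metric is polynomial in $q$.
\end{corollary}

For $\b=0$, the sign of $b_{u,v}^{w,\b}$ was conjectured by Graham--Kumar \cite{GK} and established by Anderson--Griffeth--Miller \cite{AGM}. The quantum ideal sheaves of cominuscule flag varieties were computed by Summers \cite{Summers}. The sign assertion of Theorem \ref{equiv} for $\langle\QI_w,\OO^u,\OO^v\rangle_{\PP^1}$ is the theorem of \cite{BCMP}. For this triple, the degree assertion says that $\OO^u\star\OO^v$ involves only $\b\leqslant2\rho^{\vee}$, which makes the finiteness theorem effective. Our proof of it uses neither the affine Grassmannian nor the $J$-function.

The results have three limitations. The curve is fixed, and we make no claim about invariants in which it varies. Equivariant positivity is false in positive genus (Remark \ref{rmk2}). The numbers $h_{\b}$ are identified with dimensions, and we do not give a combinatorial rule for them.

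\section*{Outline of the proof}
For $g>0$, the space of maps $C\to X$ is usually obstructed. We regard a map as a section of the trivial $X$-fibration and deform the fibration to a general one. The invariants do not change, and the space of stable sections becomes smooth with normal crossing boundary. Each quantum ideal sheaf contributes a part of this boundary, so that the coefficient of $q^{\b}$ takes the form
\[\chi(Y,\OO_Y(-\p Y)).\]
The smoothness of the stack of stable sections over all bundles goes back to Campbell \cite{Campbell}. The description of the inverse metric by a boundary divisor is due to Givental \cite{Givental} and Buch--Mihalcea \cite[Remark 5.3]{BM}.

The first step is to apply the Kawamata--Viehweg theorem, following the strategy of Brion \cite{Brion}. This requires a nef and big divisor supported exactly on $\p Y$. In \cite{BCMP} it comes from the projective space of polynomial maps, which is special to $\PP^1$. We instead intersect a section with finitely many relative hyperplanes that agree over $p_j$. This gives a rational map
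\[Y\dashrightarrow\sym^dC\times\cdots\times\sym^dC,\]
and the boundary at $p_j$ is the locus where one of the divisors contains $p_j$. That locus is the preimage of an ample divisor. Hence only $H^0(Y,\w_Y(\p Y))$ contributes to the Euler characteristic.

The second step is to show that this space vanishes for large $\b$. We lift a general section to the complete flag bundle with smallest possible degree. If $\b$ violates the bound, the lift has large self-intersection in one of the ruled surfaces attached to the simple roots outside $P$. It then moves in a pencil, so $Y\setminus\p Y$ is covered by affine lines and has no logarithmic top forms.

For Theorem \ref{equiv}, we carry out the same two steps over the mixing spaces of \cite{AGM}.

\section{Preliminaries}\label{2}
\subsection{Lie-theoretic notation}
Fix opposite Borel subgroups $B$ and $B^-$ with $B\cap B^-=T$ and $B\subseteq P$. Let $U$ be the unipotent radical of $B$. Denote by $\varpi_i$ the fundamental weights, by $\rho$ their sum, by $R_P$ the roots of the Levi subgroup of $P$, and by $W^P$ the set of minimal representatives for $W/W_P$.

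A character $\lambda$ of $P$ defines the line bundle $L_{\lambda}:=G\times_P\CC_{-\lambda}$. This identifies $H_2(X;\ZZ)$ with a quotient $Q^{\vee}/Q_P^{\vee}$ of the coroot lattice. Let $\Lambda$ be the semigroup of effective classes. For an integer $\kappa$, the notation $\b\leqslant\kappa\rho^{\vee}$ means that
\[\langle\varpi_i,\b\rangle\leqslant\kappa\langle\varpi_i,\rho^{\vee}\rangle\quad\text{for every }\a_i\notin R_P.\]
Fix a very ample $L_{\lambda}$, and let $X\subseteq\PP(V)$ be the corresponding embedding in the space of lines of a $G$-module $V$.

\subsection{Schubert classes}\label{2b}
For $w\in W^P$, put $X_w:=\overline{BwP/P}$ and $X^w:=\overline{B^-wP/P}$. The boundary $\p X_w$ is the complement of the open cell in $X_w$. As a set, it is cut out of $X_w$ by a linear form on $V$, namely an extremal weight coordinate. Put $\OO_w:=[\OO_{X_w}]$ and $\II_w:=[\OO_{X_w}(-\p X_w)]$, and define $\OO^w$ and $\II^w$ in the same way. Then \cite{GK}
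\begin{equation}\label{dual}
\chi_X(\OO^v\cdot\II_w)=\chi_X(\II^v\cdot\OO_w)=\delta_{vw}.
\end{equation}

A Bott--Samelson resolution $f:Z\to X_w$ is $B$-equivariant and is an isomorphism over the open cell. The reduced preimage $\p Z$ of $\p X_w$ is a simple normal crossing divisor, and
\begin{equation}\label{BS}
Rf_*\OO_Z=\OO_{X_w},\qquad Rf_*\OO_Z(-\p Z)=\OO_{X_w}(-\p X_w).
\end{equation}
See \cite[Lemma 5.1]{BCMP}. The same statements hold for $X^w$ with $B^-$ in place of $B$.

\subsection{Quantum $K$-theory}
Define an operator on $K_T(X)[[\Lambda]]$ by
\[A:=\sum_{\delta\in\Lambda\setminus\{0\}}q^{\delta}A_{\delta},\qquad A_{\delta}:=(\ev_1)_*\ev_2^*,\]
where $\ev_1,\ev_2$ are the evaluation maps of $\MM_{0,2}(X,\delta)$. The \emph{quantum metric} is the symmetric form $(\!(a,b)\!):=\chi_X(a\cdot(\id+A)b)$. The product of Givental and Lee \cite{Givental,Lee} is determined by
\[(\!(a\star b,c)\!)=\sum_{\b\in\Lambda}q^{\b}\chi\big(\MM_{0,3}(X,\b),\ev_1^*a\cdot\ev_2^*b\cdot\ev_3^*c\big),\]
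and its unit is $1$. By \eqref{dual}, the quantum ideal sheaves are
\begin{equation}\label{QI}
\QI_w=(\id+A)^{-1}\II_w,\qquad\QI^w=(\id+A)^{-1}\II^w.
\end{equation}

\subsection{Logarithmic forms}
In this subsection, $Y$ is a connected smooth proper Deligne--Mumford stack over $\CC$ with projective coarse space and trivial generic stabilizer, and $\p Y$ is a reduced normal crossing divisor. The following two lemmas are standard for varieties.

\begin{lemma}\label{KV}
Let $\nu:Y'\to Y$ be a generically finite surjection from a smooth projective variety such that $\p Y':=\nu^{-1}(\p Y)_{\mathrm{red}}$ has simple normal crossings. Suppose $\p Y'$ is the support of an effective divisor which is nef and big. Then
\[\chi(Y,\OO_Y(-\p Y))=(-1)^{\dim Y}\dim H^0(Y,\w_Y(\p Y)).\]
\end{lemma}
\begin{proof}
Let $\Theta$ be the given divisor. We have $\lceil\varepsilon\Theta\rceil=\p Y'$ for small rational $\varepsilon>0$. By the Kawamata--Viehweg theorem, $H^i(Y',\w_{Y'}(\p Y'))=0$ for $i>0$.

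Logarithmic forms pull back to logarithmic forms, and $\p Y'\leqslant\nu^*\p Y$. By the Grauert--Riemenschneider theorem, $R^i\nu_*\w_{Y'}=0$ for $i>0$. Pullback and trace therefore give maps
\[H^i(Y,\w_Y(\p Y))\to H^i(Y',\w_{Y'}(\p Y'))\to H^i(Y',\w_{Y'}(\nu^*\p Y))\to H^i(Y,\w_Y(\p Y))\]
whose composite is multiplication by $\deg\nu$. Hence $H^i(Y,\w_Y(\p Y))=0$ for $i>0$. Now apply Serre duality on $Y$.
\end{proof}

\begin{lemma}\label{A1}
Let $W$ be a variety and $F:\AA^1\times W\dashrightarrow Y$ a dominant rational map. Suppose that for general $x\in W$, the restriction of $F$ to $\AA^1\times\{x\}$ is non-constant and extends to a morphism from $\AA^1$ to the coarse space of $Y\setminus\p Y$. Then $H^0(Y,\w_Y(\p Y))=0$.
\end{lemma}
\begin{proof}
Let $t$ be the coordinate on $\AA^1$. At a general point, $dF$ is surjective and does not kill $\p/\p t$. After replacing $W$ by a general subvariety of dimension $\dim Y-1$, we may assume that $F$ is generically finite.

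Let $\eta\in H^0(Y,\w_Y(\p Y))$. Write $F^*\eta=h\,dt\wedge\theta$, where $\theta$ is a non-zero rational top form on $W$ and $h\in\CC(W)(t)$. Consider a closed point of $\PP^1_{\CC(W)}$. After a finite extension, of ramification index $e$ say, its local ring maps to $Y$. The order of $F^*\eta$ in the extension is $e(\ord F^*\eta+1)-1$. This number is at least $-1$. It is at least $0$ if the point lies in $\AA^1$, because the point then maps outside $\p Y$. So $h\,dt$ is regular on $\AA^1$ and has at most a simple pole at $\infty$. This forces $h=0$, and hence $\eta=0$.
\end{proof}

\section{The moduli of sections}\label{3}
\subsection{Stable sections}
Let $\fM$ be the Artin stack of $n$-pointed prestable curves $(\Sigma,x_1,\ldots,x_n)$ of genus $g$ with a degree one map $c:\Sigma\to C$ such that $c(x_j)=p_j$. Such a curve is a copy of $C$ with trees of rational curves attached. Put $\mathbf{x}:=\sum x_j$ and $\mathbf{p}:=\sum p_j$. Since $Rc_*\OO_{\Sigma}=\OO_C$ and the $p_j$ are distinct,
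\begin{equation}\label{push}
Rc_*\OO_{\Sigma}(-\mathbf{x})=\OO_C(-\mathbf{p}).
\end{equation}

The obstruction to extending $c$ over a deformation of $(\Sigma,\mathbf{x})$ lies in $H^1(\Sigma,c^*T_C(-\mathbf{x}))$, which is $H^1(C,T_C(-\mathbf{p}))$ by \eqref{push}. The deformations that keep all the nodes already surject onto this space, since they may deform the main component arbitrarily. So $\fM$ is smooth and the smoothing parameters of the nodes are independent. Thus the nodal curves form a normal crossing divisor in $\fM$. Its complement is a point.

Let $E$ be a principal $G$-bundle on $C$, trivialized at each $p_j$. Then $E/P\to C$ is an $X$-fibration, and each $L_{\mu}$ induces a line bundle on it.

\begin{definition}
A \emph{stable section} of $E/P$ is a point $(\Sigma,\mathbf{x},c)$ of $\fM$ together with a lift $u:\Sigma\to E/P$ of $c$ which is a stable map. It has \emph{class} $\b\in Q^{\vee}/Q_P^{\vee}$ if $\deg u^*L_{\mu}=\langle\mu,\b\rangle$ for every character $\mu$ of $P$. Denote by $\MM(E,\b)$ the moduli stack of stable sections of class $\b$.
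\end{definition}

This is a closed substack of a space of stable maps to $E/P$. It is therefore a proper Deligne--Mumford stack with projective coarse space. The trivializations give maps $\ev_j:\MM(E,\b)\to X$. There is a perfect obstruction theory relative to $\fM$, given by $R\Gamma(\Sigma,u^*T_{\mathrm{vert}})$, where $T_{\mathrm{vert}}$ is the vertical tangent bundle of $E/P$. It defines a virtual structure sheaf \cite{Lee}. For the trivial bundle $E_0$, we put
\begin{equation}\label{def}
\langle\g_1,\ldots,\g_n\rangle_C:=\sum_{\b\in\Lambda}q^{\b}\chi\Big(\MM(E_0,\b),\OO^{vir}\otimes\bigotimes_j\ev_j^*\g_j\Big)
\end{equation}
and extend linearly in $q$.

Suppose $C=\PP^1$. Since $X$ is convex, $\MM(E_0,\b)$ is smooth over $\fM$. For $n=3$ it equals $\MM_{0,3}(X,\b)$, and forgetting $x_3$ is a representable proper birational morphism of smooth stacks. Therefore
\begin{equation}\label{g0}
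\langle a,b,c\rangle_{\PP^1}=(\!(a\star b,c)\!),\qquad\langle a,b\rangle_{\PP^1}=\langle a,b,1\rangle_{\PP^1}=(\!(a,b)\!).
\end{equation}

\subsection{Deforming the fibration}
The stack of $G$-bundles on $C$ trivialized along $\mathbf{p}$ is smooth. Choose a connected smooth chart $H$ of finite type with a point $0$ representing $E_0$. We obtain a family $\{E_h\}_{h\in H}$ whose Kodaira--Spencer maps
\[T_hH\to H^1(C,\ad E_h(-\mathbf{p}))\]
are surjective. Let $\pi:\MM(H,\b)\to H$ be the proper morphism with fibers $\MM(E_h,\b)$.

\begin{lemma}\label{smooth}
The morphism $\MM(H,\b)\to\fM\times X^n$ is smooth. For $\g_j\in K(X)$, the coefficient of $q^{\b}$ in \eqref{def} is the rank of $\pi_*\big(\bigotimes_j\ev_j^*\g_j\big)\in K(H)$.
\end{lemma}
\begin{proof}
The obstructions relative to $\fM\times X^n\times H$ lie in $H^1(\Sigma,u^*T_{\mathrm{vert}}(-\mathbf{x}))$. Since $X$ is homogeneous, $c^*\ad E_h$ surjects onto $u^*T_{\mathrm{vert}}$. By \eqref{push}, the composite
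\[T_hH\to H^1(C,\ad E_h(-\mathbf{p}))=H^1(\Sigma,c^*\ad E_h(-\mathbf{x}))\to H^1(\Sigma,u^*T_{\mathrm{vert}}(-\mathbf{x}))\]
is surjective. So every obstruction can be cancelled by moving $h$. This proves the first assertion, and shows that $\MM(H,\b)$ is smooth of the expected dimension.

Its virtual structure sheaf is therefore its structure sheaf. Virtual structure sheaves are compatible with Gysin pullback along $\{0\}\hookrightarrow H$ \cite{Lee,Qu}. Hence the coefficient in question is the Euler characteristic of the derived fiber at $0$ of a perfect complex representing $\pi_*(\bigotimes_j\ev_j^*\g_j)$. This is the rank of that complex.
\end{proof}

Note that the rank is zero when $\b\notin\Lambda$, because the fiber over $0$ is then empty.

\subsection{The boundary and the quantum metric}
Let $D_j$ be the reduced divisor of stable sections whose domain has a component over $p_j$. Equivalently, $x_j$ does not lie on the main component.

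\begin{lemma}\label{incl}
Let $J\subseteq\{1,\ldots,n\}$ and $\g_1,\ldots,\g_n\in K(X)$. Put $\g_j':=(\id+A)^{-1}\g_j$ for $j\in J$ and $\g_j':=\g_j$ otherwise. The coefficient of $q^{\b}$ in $\langle\g_1',\ldots,\g_n'\rangle_C$ is the rank of
\[\pi_*\Big(\OO\big(-\textstyle\sum_{j\in J}D_j\big)\otimes\bigotimes_j\ev_j^*\g_j\Big).\]
For $C=\PP^1$ and $\g_j\in K_T(X)$, the equivariant coefficient is the equivariant Euler characteristic of the same class on $\MM(E_0,\b)$.
\end{lemma}
\begin{proof}
For $\delta\in\Lambda\setminus\{0\}$, let $D_{j,\delta}$ be the locus where some node separates the main component from a tree of class $\delta$ containing $x_j$. No other marked point lies over $p_j$. So, by stability, distinct nodes between the main component and $x_j$ give distinct classes $\delta$. It follows that the $D_{j,\delta}$ are smooth divisors meeting transversally, and
\[[\OO(-D_j)]=\prod_{\delta}\big(1-[\OO_{D_{j,\delta}}]\big).\]
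Cutting at the nodes identifies the non-empty $k$-fold intersections with the stacks
\[\MM(H,\b-\varepsilon_1-\cdots-\varepsilon_k)\times_X\MM_{0,2}(X,\varepsilon_1)\times_X\cdots\times_X\MM_{0,2}(X,\varepsilon_k),\qquad\varepsilon_i\in\Lambda\setminus\{0\}.\]
For $i\ne j$, the divisor $D_i$ restricts to the pullback of $D_i$ from the first factor. The evaluation maps of $\MM_{0,2}(X,\varepsilon)$ are flat, being $G$-equivariant. Hence pushing forward to the first factor replaces $\g_j$ by $A_{\varepsilon_1}\cdots A_{\varepsilon_k}\g_j$. Summing with the signs $(-1)^k$ gives $(\id+A)^{-1}\g_j$. Repeat this for each $j\in J$. The equivariant case is proved in the same way.
\end{proof}

\subsection{Incidence stacks}
The next definition covers the spaces needed for both theorems. Fix Bott--Samelson resolutions $f_j:Z_j\to X$ of $n$ Schubert varieties, each stable under $B$ or $B^-$, and a subset $J\subseteq\{1,\ldots,n\}$ with $m\geqslant1$ elements. Let $S$ be a product of projective spaces, possibly a point. Let $\p S$ be the sum of one hyperplane from each factor of positive dimension, and put $S^{\circ}:=S\setminus\p S$.

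\begin{definition}\label{inc}
An \emph{incidence stack} of class $\b$ is a smooth proper Deligne--Mumford stack $Y$, with projective coarse space and a morphism to $S$, which has the following properties.
\begin{enumerate}
\item There are a bundle $E$ and morphisms $g_j:S^{\circ}\to G$ such that $Y|_{S^{\circ}}$ parametrizes the tuples
\[(s,u,z_1,\ldots,z_n)\in S^{\circ}\times\MM(E,\b)\times\prod_jZ_j\quad\text{with}\quad\ev_j(u)=g_j(s)f_j(z_j).\]
\item The locus where $s\in\p S$, or $u$ has nodal domain, or some $z_j\in\p Z_j$, is a normal crossing divisor.
\end{enumerate}
Let $\p_j\subset Y|_{S^{\circ}}$ be the divisor where $u\in D_j$ or $z_j\in\p Z_j$. Define $\p Y$ to be the reduced union of the preimage of $\p S$ and the $\p_j$ with $j\in J$.
\end{definition}

We allow $Y$ to be empty or disconnected. By (2), a general point of each component is determined by $s$ and an honest section $C\to E/P$. In particular, it has no automorphisms.

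\begin{proposition}\label{Y1}
In the situation of Theorem \ref{main}, the coefficient of $q^{\b}$ is $\chi(Y,\OO_Y(-\p Y))$ for an incidence stack $Y$ of class $\b$ and pure dimension $r(\b)$, with $S$ a point.
\end{proposition}
\begin{proof}
Let $Z_j$ resolve $X^{v_j}$, let $J=\{1,\ldots,m\}$, and put $\YY:=\MM(H,\b)\times_{X^n}\prod_jZ_j$. By Lemma \ref{smooth}, $\YY$ is smooth over $\fM\times\prod_jZ_j$. So it is smooth, and the nodal locus together with the $\p Z_j$ has normal crossings. By \eqref{BS}, \eqref{QI}, flat base change and Lemma \ref{incl}, the coefficient is the rank of the pushforward to $H$ of
\[\OO_{\YY}\Big(-\sum_{j\in J}(D_j+\p Z_j)\Big).\]
Let $Y$ be the fiber over a general point of $H$. Generic smoothness, applied to $\YY$ and to its finitely many boundary strata, shows that $Y$ is an incidence stack. The rank equals $\chi(Y,\OO_Y(-\p Y))$, and the dimension is given by Riemann--Roch for $u^*T_{\mathrm{vert}}$.
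\end{proof}

Now consider the situation of Theorem \ref{equiv}, and let $r$ be the exponent of $-1$ there. The center of $G$ acts trivially on all the spaces and sheaves involved. So $N_{\b}$ is a Laurent polynomial in the $e^{\a_i}$. Expand it as a power series
\[N_{\b}=\sum_{\mathbf{k}}a_{\mathbf{k}}\prod_iy_i^{k_i},\qquad y_i:=e^{-\a_i}-1.\]

\begin{proposition}\label{Y2}
We have $(-1)^{|\mathbf{k}|}a_{\mathbf{k}}=\chi(Y,\OO_Y(-\p Y))$ for an incidence stack $Y$ of class $\b$ and pure dimension $r+|\mathbf{k}|$, with $S=\prod_i\PP^{k_i}$.
\end{proposition}
\begin{proof}
We use the mixing construction of \cite{AGM}. Take the principal bundle over $S$, with group the adjoint torus, for which $\a_i$ induces $\OO(1)$ on the $i$-th factor. Write $(-)_S$ for the associated bundle construction. It sends $y_i$ to minus the class of a hyperplane. Since $\chi(\PP^l,\OO(-1))=\delta_{l0}$, we get
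\begin{equation}\label{extract}
\chi\big(S,(N_{\b})_S\otimes\OO_S(-\p S)\big)=(-1)^{|\mathbf{k}|}a_{\mathbf{k}}.
\end{equation}

Let $J$ index the quantum ideal sheaves. Let $Z_1$ resolve $X_w$, and let $Z_j$ resolve $X^{v_j}$ for $j\geqslant2$. Put $M:=\MM(E_0,\b)\times_{X}Z_1$, using $\ev_1$. Since $\ev_1$ is $G$-equivariant, it is smooth on every boundary stratum. So $M$ is smooth with normal crossing boundary.

Let $\Gamma$ be the unipotent group of global sections of $U_S$. It acts on $X_S$. The positive roots induce globally generated line bundles on $S$, so $\Gamma$ surjects onto every fiber of $U_S$. For $j\geqslant2$, the strata of $(Z_j,\p Z_j)$ are $B^-$-stable, and $\lie U+\lie B^-=\lie G$. Hence the action map $\Gamma\times(Z_j)_S\to X_S$ is smooth on every stratum.

Let $\YY$ be the fiber product of $M_S$ with these $n-1$ action maps, along $\ev_2,\ldots,\ev_n$. It is smooth, and the nodal locus, the $\p Z_j$ and $\p S$ form a normal crossing divisor on it. Let $\p\YY$ be the sum of $\p S$ and the $D_j+\p Z_j$ with $j\in J$. A general fiber $Y$ of $\YY\to\Gamma^{n-1}$ is an incidence stack of the stated dimension. Indeed, (2) follows from generic smoothness, and (1) holds because the principal bundle is trivial over $S^{\circ}$.

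Compute the rank of the pushforward of $\OO_{\YY}(-\p\YY)$ to $\Gamma^{n-1}$ in two ways. At a general point it is $\chi(Y,\OO_Y(-\p Y))$. The derived fiber at the identity gives the left side of \eqref{extract}, by flat base change, \eqref{BS} and Lemma \ref{incl}.
\end{proof}

\subsection{A valuative description of the boundary}
Let $Y$ be an incidence stack. Let $V_E$ be the vector bundle on $C$ associated to $E$ and $V$. A section of $E/P$ determines a line subbundle of $V_E$. For $s\in S^{\circ}$, let $\ell_j(s)\in V^*$ be the translate by $g_j(s)$ of the linear form which cuts out the boundary of $f_j(Z_j)$. We view it as a linear form on the fiber of $V_E$ at $p_j$.

Let $R$ be a discrete valuation ring containing $\CC$, and let $\spec R\to Y|_{S^{\circ}}$ be a morphism whose generic point is an honest section. Extend the corresponding line subbundle to a saturated subsheaf
\[\iota:L\hookrightarrow V_E\otimes R\]
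on the regular surface $C_R$. Then $L$ is invertible, and $\iota$ vanishes at only finitely many points of the special fiber. Write $\bar p_j$ for the point $p_j$ of the special fiber.

\begin{lemma}\label{val}
The closed point of $\spec R$ maps to $\p_j$ if and only if $\ell_j\circ\iota$ vanishes at $\bar p_j$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the domain of the family of stable sections. The map $c:\Sigma\to C_R$ is proper and birational.

Suppose no component of the special fiber lies over $\bar p_j$. Then $c$ is an isomorphism near $\bar p_j$. The section is a morphism there, so $\iota(\bar p_j)\ne0$.

Conversely, suppose $\iota(\bar p_j)\ne0$. The section then extends to a morphism near $\bar p_j$, and $u$ factors through $c$ there. A tree over $\bar p_j$ would be contracted by $u$ and would carry only one marked point, which contradicts stability.

Thus the closed point lies in $D_j$ exactly when $\iota(\bar p_j)=0$. When it does not, $\iota(\bar p_j)$ spans the line $\ev_j(u)$. In that case $\ell_j$ vanishes on this line exactly when $z_j\in\p Z_j$.
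\end{proof}

\section{Proof of the main theorems}\label{4}
In the next two subsections, $Y$ denotes a connected component of an incidence stack of class $\b$.

\subsection{Step 1: reducing to logarithmic top forms}
\begin{proposition}\label{step1}
We have $\chi(Y,\OO_Y(-\p Y))=(-1)^{\dim Y}\dim H^0(Y,\w_Y(\p Y))$.
\end{proposition}
\begin{proof}
Choose a line bundle $\mathcal{N}$ on $C$ such that $V_E^*\otimes\mathcal{N}$ and $V_E^*\otimes\mathcal{N}(-\mathbf{p})$ are globally generated and $d:=\deg\mathcal{N}+\langle\lambda,\b\rangle$ is positive. Trivialize $\mathcal{N}$ at each $p_j$. Choose homomorphisms $\mu_0=0,\mu_1,\ldots,\mu_k:V_E\to\mathcal{N}$ which vanish along $\mathbf{p}$ and span $V_E^*\otimes\mathcal{N}$ at the generic point of $C$. For each $j\in J$, choose a linear right inverse $\xi_j$ of the evaluation map $H^0(C,V_E^*\otimes\mathcal{N})\to V^*$ at $p_j$. For $s\in S^{\circ}$ and $0\leqslant a\leqslant k$, put
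\[\ell_{j,a}(s):=\xi_j(\ell_j(s))+\mu_a:V_E\to\mathcal{N}.\]
For fixed $j$, these homomorphisms all take the value $\ell_j(s)$ at $p_j$.

A general point of $Y$ gives a line subbundle $\iota:L\hookrightarrow V_E$ with $\ell_j(\iota(p_j))\ne0$. Each $\ell_{j,a}\circ\iota$ is then a section of $L^{-1}\otimes\mathcal{N}$, and its divisor $Z_{j,a}$ has degree $d$ and avoids $p_j$. Together with $s$, these divisors define a rational map
\[\varphi:Y\dashrightarrow S\times\prod_{j\in J}\prod_{a=0}^k\sym^dC.\]

We claim that $\varphi$ is generically injective. Fix $j\in J$. The quotient $(\ell_{j,a}\circ\iota)/(\ell_{j,0}\circ\iota)$ is the unique rational function on $C$ with divisor $Z_{j,a}-Z_{j,0}$ and value $1$ at $p_j$. Since the $\mu_a$ span generically, these functions determine the line subbundle. The claim follows.

The stack $Y$ has a finite cover by a scheme \cite{Vistoli}. By Chow's lemma and resolution of singularities, there is a cover $\nu:Y'\to Y$ as in Lemma \ref{KV} on which $\varphi$ becomes a morphism $\varphi'$. Let $\Theta_0$ be the divisor on the target of $\varphi$ obtained by adding the pullback of $\p S$ and, for each factor $(j,a)$, the pullback of $p_j+\sym^{d-1}C$. The last divisor is ample on $\sym^dC$, as one sees by pulling it back to $C^d$. So $\Theta_0$ is ample. It does not contain the image of $\varphi'$, and $\varphi'$ is generically finite onto that image. Hence $\Theta:=\varphi'^*\Theta_0$ is effective, nef and big.

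It remains to show that $\Theta$ has support $\p Y'$. A prime divisor of $Y'$ lying over $\p S$ belongs to both. Take any other prime divisor, let $R$ be its local ring, and use the notation of Lemma \ref{val}.

Suppose the divisor does not map to $\p_j$. Then no $\ell_{j,a}\circ\iota$ vanishes at $\bar p_j$. So none of the limits of the $Z_{j,a}$ contains $p_j$.

Suppose it does map to $\p_j$. Then every $\ell_{j,a}\circ\iota$ vanishes at $\bar p_j$. Since $\iota$ is non-zero on the special fiber and the $\mu_a$ span generically, some $\ell_{j,a}\circ\iota$ is non-zero on the special fiber. Its zero scheme is flat over $R$, so the limit of that $Z_{j,a}$ contains $p_j$.

The two supports therefore agree, and Lemma \ref{KV} applies.
\end{proof}

\subsection{Step 2: bounding the degree}
\begin{proposition}\label{step2}
Put $\kappa:=2g-2+n+m$. If $H^0(Y,\w_Y(\p Y))\ne0$, then $\b\leqslant\kappa\rho^{\vee}$.
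\end{proposition}
\begin{proof}
We work over an algebraic closure $K$ of the function field of $Y$. The generic point of $Y$ gives a point $s\in S^{\circ}(K)$, a section $\s$ of $E/P$ over $C_K$, and points $z_j\notin\p Z_j$.

The section $\s$ is a reduction of $E$ to $P$. By Steinberg's theorem this $P$-bundle is generically trivial, so $\s$ lifts to a section $\tau$ of $E/B$. Define $\b_{\tau}\in Q^{\vee}$ by $\langle\mu,\b_{\tau}\rangle=\deg\tau^*L_{\mu}$. It maps to $\b$ in $Q^{\vee}/Q_P^{\vee}$. The integers $\langle\rho,\b_{\tau}\rangle$ are bounded below, because $\tau^*L_{-\rho}$ is a line subbundle of a fixed vector bundle. Choose a lift $\tau$ for which this integer is minimal. We will prove that
\begin{equation}\label{ei}
e_i:=\langle\a_i,\b_{\tau}\rangle\leqslant\kappa\quad\text{for every simple root }\a_i.
\end{equation}
Each $\varpi_i$ is a non-negative combination of simple roots. So \eqref{ei} gives $\langle\varpi_i,\b_{\tau}\rangle\leqslant\kappa\langle\varpi_i,\rho^{\vee}\rangle$, which is the assertion.

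Let $P_i\supset B$ be the minimal parabolic subgroup attached to $\a_i$. Pull back the $\PP^1$-bundle $E/B\to E/P_i$ along the image of $\tau$. We get a ruled surface $\PP(\WW)$ over $C_K$ with a section $\tau$ of self-intersection $e_i$. After twisting $\WW$ by a line bundle, we may assume that $\tau$ is spanned by a nowhere vanishing $\zeta\in H^0(\WW)$. Then $\deg\WW=e_i$. A line subbundle of $\WW$ of degree $l$ gives a section of $E/B$ of class $\b_{\tau}-l\a_i^{\vee}$.

\smallskip
\noindent\textit{Case 1: $\a_i\in R_P$.} Every section of $\PP(\WW)$ is a lift of $\s$. By minimality, $\WW$ has no line subbundle of positive degree. So $H^0(\WW(-p_1))=0$. Riemann--Roch gives $\chi(\WW(-p_1))=e_i-2g$, and hence $e_i\leqslant2g$. This is at most $\kappa$ because $n\geqslant m\geqslant1$.

\smallskip
\noindent\textit{Case 2: $\a_i\notin R_P$.} Now $\PP(\WW)$ embeds in $E/P$. Suppose $e_i>\kappa$. Let $\WW'\subset\WW$ be the subsheaf of sections which vanish at $p_j$ for $j\in J$ and are proportional to $\zeta$ at $p_j$ for $j\notin J$. It has colength $2m+(n-m)$, so
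\[\chi(\WW')=e_i+2-2g-(n+m)=e_i-\kappa>0.\]
Take $0\ne\zeta'\in H^0(\WW')$. It is not everywhere proportional to $\zeta$. Otherwise it would be a constant multiple of $\zeta$, and it vanishes at some point because $J\ne\emptyset$.

Let $\s_t$ be the section of $E/P$ spanned by $\zeta+t\zeta'$. This family is non-constant, and $\s_0=\s$. For all but finitely many $t$, the vector $\zeta+t\zeta'$ is nowhere zero. For such $t$, the section $\s_t$ has class $\b$ and $\s_t(p_j)=\s(p_j)$ for all $j$. So $t\mapsto(s,\s_t,z_1,\ldots,z_n)$ is a non-constant rational curve in $Y_K$ through the generic point of $Y$.

For $j\in J$, we have $(\zeta+t\zeta')(p_j)=\zeta(p_j)$ for every $t\in\AA^1$. Thus $(p,t)\mapsto\s_t(p)$ is a morphism near $\{p_j\}\times\AA^1$, and its value along this line is the constant $\s(p_j)$. The form $\ell_j(s)$ does not vanish on $\s(p_j)$. By Lemma \ref{val}, the limit of our curve at any $t\in\AA^1$ lies outside $\p_j$. It also lies over $S^{\circ}$, since $s$ is constant. So the whole affine line avoids $\p Y$.

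The construction is defined over a finite extension of the function field of $Y$. Spreading it out gives a rational map $\AA^1\times W\dashrightarrow Y$ as in Lemma \ref{A1}. Hence $H^0(Y,\w_Y(\p Y))=0$, a contradiction. This proves \eqref{ei}.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{main}]
Let $Y$ be as in Proposition \ref{Y1}. Part (1) follows by applying Proposition \ref{step1} to each component of $Y$, and part (2) by applying Proposition \ref{step2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Propositions \ref{Y2} and \ref{step1} give
\[(-1)^ra_{\mathbf{k}}=\dim H^0(Y,\w_Y(\p Y))\geqslant0\quad\text{for every }\mathbf{k}.\]
If $\b$ violates the bound, all these numbers vanish by Proposition \ref{step2}, and so $N_{\b}=0$.

It remains to see that only finitely many $a_{\mathbf{k}}$ are non-zero. Set every $y_i$ equal to one variable $y$. Then $(-1)^rN_{\b}$ becomes an element of $\ZZ[y,(1+y)^{-1}]$ whose Taylor coefficients at $0$ are non-negative. By Pringsheim's theorem, a pole at $y=-1$ would force a singularity at $y=1$. So this element is a polynomial. Since the $a_{\mathbf{k}}$ all have the same sign, they vanish for large $|\mathbf{k}|$.
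\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{g0} and the definition of the dual bases, $a_v^{w,\b}$ and $b_{u,v}^{w,\b}$ are the coefficients of $q^{\b}$ in $\langle\QI_w,\QI^v\rangle_{\PP^1}$ and $\langle\OO_w,\QI^u,\QI^v\rangle_{\PP^1}$. Apply Theorem \ref{equiv} with $(n,m)=(2,2)$ and $(3,2)$. The last assertion follows from \eqref{QI}, because the $\II^v$ form a basis of $K_T(X)$.
\end{proof}

\begin{remark}
Define the $K$-theoretic quantum Euler class by $\mathsf{E}:=\sum_w\OO^w\star\QI_w$. The gluing axioms of \cite{Lee}, which we have not used, give
\[\langle\g_1,\ldots,\g_n\rangle_C=(\!(\g_1\star\cdots\star\g_n\star\mathsf{E}^{\star g},1)\!).\]
Through this formula, the signs in Theorem \ref{main} can also be deduced from \cite{BCMP} together with the signs of the $a_v^{w,\b}$ in Corollary \ref{cor}. The direct argument gives in addition the cohomological description of $h_{\b}$ and the stated degree bound.
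\end{remark}

\begin{remark}\label{rmk2}
Let $X=\PP^1$, with $W=\{e,s\}$ and simple root $\a$. Non-equivariantly,
\[\QI^e=1-\OO^s,\qquad\QI^s=\OO^s-q,\qquad\OO^s\star\OO^s=q,\qquad\mathsf{E}=2(\OO^s-q).\]
The series $\langle\QI^s\rangle_C$ is the coefficient of $1$ in $\mathsf{E}^{\star g}$. It has degree exactly $g$ in $q$, so the bound of Theorem \ref{main} is attained in every genus.

For $g=1$ this series is $-2q$. Here $Y$ is an elliptic curve, and $\p Y$ consists of two points, one for each of the two sections of class $0$ of a general ruled surface of even degree. Thus $h^0(\w_Y(\p Y))=2$, as predicted.

Finally, for $g=1$ and $\b=0$, the equivariant virtual structure sheaf is $1-[T^*X]$. The constant term of $\langle\QI_e\rangle_C$ is therefore $1-e^{\a}$. Neither this element nor its negative lies in $R^+(T)$. So Theorem \ref{equiv} does not extend to positive genus.
\end{remark}

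\end{document}
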